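# Exact Lower Confidence Limits for Multiple Systems Estimates after Model Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple systems estimates of a hidden population depend heavily on the loglinear model selected, and bootstrapping the selection does not guarantee coverage. We determine what can be guaranteed when the lists are positively dependent, in the sense that a case missed by some lists is the least likely to be found by another. This allows for heterogeneity and for referrals between agencies, and no interaction is required to vanish. We prove a dichotomy. A decomposable model never has a large-sample limit above the true population size. Every other hierarchical model can overestimate by an arbitrarily large factor. We then construct a lower confidence limit that is valid for every population size and number of lists, however sparse the table and whatever rule is used for selection. If the true model is decomposable, this limit is asymptotically as precise as if the model had been known in advance. For each non-decomposable model there is a population at which no valid limit achieves this. We also find the best attainable precision and give a bootstrap procedure that reaches it.

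## 1 Introduction

Multiple systems estimation uses the overlaps between lists of known cases to estimate how many cases appear on no list. Bird and King (2018) survey its use in public policy. The usual method fits a hierarchical loglinear model (Fienberg, 1972) chosen by a criterion such as BIC, and intervals that ignore this choice can be much too narrow (Regal and Hook, 1991).

Silverman, Chan and Vincent (2023) show how to repeat the choice economically within a bootstrap. Their evidence is empirical, and two obstacles stand in the way of a coverage guarantee. First, in regular problems, an interval that is as short as if the true model were known cannot in general be uniformly valid (Kabaila, 1995; Leeb and Pötscher, 2005). Second, every candidate model omits the highest-order interaction. This assumption cannot be tested (Aleshin-Guendel et al., 2024), and both heterogeneity and referrals violate it (Binette and Steorts, 2022; Jones et al., 2014).

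The aim of this paper is to remove both obstacles for the lower confidence limit, which supports the statement that there are at least a given number of cases. We assume only that the lists are positively dependent in the sense of Section 2.2. Under this assumption, the decomposable models are exactly those whose estimates are always conservative (Theorem 1). A choice among them can therefore be wrong without harming coverage, and this leads to a limit that is valid in finite samples and asymptotically pays nothing for selection (Theorem 2).

A second aim is to show that these results cannot be improved. We find the best precision that a valid limit can have, and attain it (Theorem 3). For every non-decomposable model, there is a population at which not knowing the model has an unavoidable cost (Theorem 4).

For two lists, the downward bias caused by positive dependence goes back to Sekar and Deming (1949). Zaslavsky and Wolfgang (1993) use a three-list comparison of the kind we assume. Chao (1987) and Rivest (2011) give lower bounds under heterogeneity, the latter for a known set of list interactions. The closest work is that of Sun et al. (2023), who obtain asymptotically valid intervals from prespecified bounds on pairwise odds ratios. Dulce Rubio and Kennedy (2024) bound a highest-order interaction instead. Madigan and York (1997) use decomposable models for computational reasons. We know of no earlier characterization of the conservative models, and of no earlier finite-sample limit for population size that is efficient after selection.

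Several ideas come from elsewhere. The inequality for decomposable models is related to the product-type bounds of Glaz and Johnson (1984). That one-sided or sign-restricted inference can adapt is known from Armstrong and Kolesár (2018) and Ketz and McCloskey (2021). Our bound on the population size is an intersection bound in the sense of Chernozhukov et al. (2013), and Ponomarev and Semenova (2024) also use convex combinations of such bounds. We use data splitting (Cox, 1975), the inverse normal combination of p-values (Lehmacher and Wassmer, 1999), and the maximized p-value of Berger and Boos (1994).

Section 2 sets out the model and the assumption. Section 3 proves the dichotomy for estimates. Section 4 constructs the exact limit, and Section 5 treats optimality.

## 2 The model and positive dependence

### 2.1 Loglinear models

There are $t\ge2$ lists, and we write $[j]=\{1,\dots,j\}$. The capture history of a case is the set $\omega\subseteq[t]$ of lists on which it appears, and $x_j=1\{j\in\omega\}$. The $N$ cases have independent histories $\omega_1,\dots,\omega_N$ with distribution $P$. We observe the counts $N_\omega$ for $\omega\ne\emptyset$, whose total is $n$. The Poisson model arises when $N$ is itself Poisson. We call $P$ *positive* if every history has positive probability. Expectations and norms refer to $P$.

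A *model* $\Theta$ is a collection of subsets of $[t]$ that is closed under taking subsets, contains the singletons, and does not contain $[t]$. Let $V_\Theta$ be the span of the functions $1\{\theta\subseteq\omega\}$ for $\theta\in\Theta$. A positive $P$ *lies in* $\Theta$ if $\log P\in V_\Theta$.

The indicator of $\emptyset$ is not in $V_\Theta$. By standard exponential family theory, each positive $P$ therefore has a unique fitted table $\mu$, with $\log\mu\in V_\Theta$ and

$$\sum_{\omega\ne\emptyset}f(\omega)\mu_\omega=\sum_{\omega\ne\emptyset}f(\omega)P(\omega)\quad\text{for all } f\in V_\Theta. \tag{1}$$

The table $\mu$, including $\mu_\emptyset$, is a continuous function of these sums. The usual estimate $\hat M_\Theta$ of the population size satisfies

$$\hat M_\Theta/N\to R_\Theta(P)=\sum_\omega\mu_\omega$$

almost surely as $N\to\infty$.

Let $\Pi_\Theta$ be the projection on $V_\Theta$ in $L^2(P)$, and put

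$$e(\omega)=\frac{1\{\omega=\emptyset\}}{P(\emptyset)}-1,\qquad I_\Theta=\|e-\Pi_\Theta e\|^2 .$$

If $P$ lies in $\Theta$, then $N^{-1/2}(\hat M_\Theta-N)$ is asymptotically normal with mean zero and variance $1/I_\Theta$ (Sanathanan, 1972).

The model is *decomposable* if it consists of all the cliques of a chordal graph. The lists can then be numbered so that the set $A_j$ of earlier neighbours of $j$ satisfies $A_j\cup\{j\}\in\Theta$ for every $j$. Under any distribution lying in $\Theta$, the indicator $x_j$ depends on the earlier lists only through those in $A_j$ (Lauritzen, 1996).

If $\Theta$ is not decomposable, there is a set $W$ of $k$ lists for which $\Theta_W=\{\theta\in\Theta:\theta\subseteq W\}$ has one of two forms:

- **(i)** all proper subsets of $W$, with $k\ge3$;
- **(ii)** the empty set together with the vertices and edges of a cycle through $W$, with $k\ge4$.

To see this, form the graph whose edges are the pairs in $\Theta$. Take $W$ to be a minimal clique missing from $\Theta$ if there is one, and a chordless cycle otherwise.

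### 2.2 Positive dependence

For $\eta\subseteq B\subset[t]$ and $j\notin B$, write $\pi(j\mid B,\eta)=P(j\in\omega\mid\omega\cap B=\eta)$. Let $\mathcal P$ be the class of distributions with $P(\emptyset)>0$ and

$$\pi(j\mid B,\emptyset)\le\pi(j\mid B,\eta) \tag{2}$$

whenever the right side is defined. In words, a case missed by all the lists in $B$ is no more likely to be on list $j$ than a case with any other record on those lists.

A positive $P$ is *totally positive* if $P(\omega\cup\omega')P(\omega\cap\omega')\ge P(\omega)P(\omega')$ for all $\omega,\omega'$. Equivalently, every mixed second difference of $\log P$ is non-negative. Total positivity is preserved under marginalization (Karlin and Rinott, 1980). It holds when all loglinear interactions are non-negative. It also holds when the lists are independent given a real latent variable and each capture probability is nondecreasing in that variable.

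**Proposition 1.**

(a) Every totally positive $P$ is in $\mathcal P$.

(b) Suppose that each case has an exposure $U\ge0$ with an arbitrary distribution, and makes a Poisson($U$) number of contacts. Each contact independently places the case on a random set of lists, drawn from an arbitrary fixed distribution that describes the referrals. Then $P\in\mathcal P$.

(c) The class $\mathcal P$ is closed under omitting and merging lists.

**Proof.** For (a), apply total positivity to the histories $\eta$ and $\{j\}$ in the margin on $B\cup\{j\}$.

For (b), let $E$ be the event that some contact includes $j$ and avoids $B$. Given $U=u$, this event is independent of $\omega\cap B$, and its probability is nondecreasing in $u$. The ratio $P(\omega\cap B=\eta\mid u)/P(\omega\cap B=\emptyset\mid u)$ is a power series in $u$ with non-negative coefficients. So $U$ is stochastically larger given the record $\eta$ than given the empty record. Hence

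$$\pi(j\mid B,\eta)\ge P(E\mid\omega\cap B=\eta)\ge P(E\mid\omega\cap B=\emptyset)=\pi(j\mid B,\emptyset).$$

For (c), omission is immediate. If a merged list belongs to $B$, the right side of (2) becomes an average of terms that each satisfy (2). If the merger of $i$ and $j$ is the target list, the probability of missing it is $\{1-\pi(i\mid B,\eta)\}\{1-\pi(j\mid B\cup\{i\},\eta)\}$. Both factors are largest at $\eta=\emptyset$. ∎

### 2.3 What the data can determine

Call a triple $c=(B,j,\eta)$ with $\eta\ne\emptyset$ a *comparison*. For positive $P$ put

$$\Lambda_c(P)=P(\omega\cap B\ne\emptyset)+\frac{P(j\in\omega,\ \omega\cap B=\emptyset)}{\pi(j\mid B,\eta)},\qquad\Lambda=\max_c\Lambda_c .$$

Inequality (2) says that $\Lambda_c(P)\le1$. Each $\Lambda_c$ involves only the observable cells and is homogeneous of degree one in them. Taking $B=[t]\setminus\{j\}$ shows that $\Lambda$ exceeds the observable total.

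The totals compatible with $\mathcal P$ and with given observable cells thus form the interval $[\Lambda,\infty)$. In the Poisson model they all give the data the same distribution, so an upper limit of level $1-\alpha$ must be infinite with probability at least $1-\alpha$. Mao and Lindsay (2007) describe the same phenomenon under heterogeneity. We therefore study lower limits.

Fix $0<\alpha<1/2$ and let $z=\Phi^{-1}(1-\alpha)$. A lower limit $L$, possibly randomized, is *honest* if

$$\Pr\nolimits_{N,P}(L\le N)\ge1-\alpha\quad\text{for every } N\ge1\text{ and every } P\in\mathcal P .$$

It has *precision* $I$ at $P$ if, as $N\to\infty$,

$$\Pr\nolimits_{N,P}(L>N-h\sqrt N)\to\Phi(h\sqrt I-z)\quad\text{for every } h>0 .$$

An analyst who knows that $P$ lies in $\Theta$ and uses the Wald limit obtains precision $I_\Theta$.

## 3 Conservative estimates

### 3.1 A dichotomy

**Theorem 1.** If $\Theta$ is decomposable, then $R_\Theta(P)\le1$ for every positive $P\in\mathcal P$. Otherwise $R_\Theta$ is unbounded on $\mathcal P$. It is unbounded even among populations of two classes, with independent lists within each class, and with one class at least as likely as the other to appear on every list.

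**Proof.** Suppose first that $\Theta$ is decomposable, and write $R=R_\Theta(P)$. Put

$$\kappa_j=P(\omega\cap A_j\ne\emptyset),\qquad \nu_j=P(j\in\omega,\ \omega\cap A_j=\emptyset).$$

The indicators of these events lie in $V_\Theta$ and vanish at $\emptyset$. By (1), the fitted table $\mu$ gives them the same masses.

Let $s_j$ and $\hat s_j$ be the masses of $\{\omega\cap[j]\ne\emptyset\}$ under $P$ and $\mu$, with $s_0=\hat s_0=0$. Since $\mu/R$ lies in $\Theta$,

$$\hat s_j=\hat s_{j-1}+(R-\hat s_{j-1})\frac{\nu_j}{R-\kappa_j}. \tag{3}$$

The ratio $\nu_j/(1-\kappa_j)$ is an average of $\pi(j\mid[j-1],\eta)$ over the records $\eta$ that avoid $A_j$. So (2) gives

$$s_j\le s_{j-1}+(1-s_{j-1})\frac{\nu_j}{1-\kappa_j}. \tag{4}$$

Suppose that $R>1$. The right side of (3) is strictly increasing in $\hat s_{j-1}$, because $\nu_j<R-\kappa_j$. Also $\kappa_j\le s_{j-1}$, so

$$\frac{R-s_{j-1}}{R-\kappa_j}\ge\frac{1-s_{j-1}}{1-\kappa_j},$$

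with strict inequality if $A_j\ne[j-1]$. There is such a $j$, because $[t]\notin\Theta$. Induction using (3) and (4) now gives $\hat s_t>s_t$. This contradicts (1) with $f=1$.

Now suppose that $\Theta$ is not decomposable, and take $W$ as in Section 2.1.

*Reduction to $W$.* Extend a positive distribution on the lists in $W$ by letting every other list capture cases independently with probability $\delta$. By (1), the histories not contained in $W$ have fitted mass at most $t\delta$. The fitted table restricted to subsets of $W$ is loglinear for $\Theta_W$, and it satisfies the equations (1) for $\Theta_W$ up to $O(\delta)$. By continuity, $\mu_\emptyset$ converges as $\delta\to0$ to its value for $\Theta_W$. It is therefore enough to treat $W=[t]$.

*The population.* For a fixed $K\ge1$ and for $\rho\to0$, let

$$P(\omega)=\Gamma^{-1}\big(\rho^{|\omega|}+\rho^2K^{|\omega|-2}\big),$$

where the normalizing constant $\Gamma$ tends to 1. This is a mixture of two classes, with capture odds $\rho$ and $K$ on every list.

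*Case (i).* The model fits every observable cell, and $\sum_\omega(-1)^{|\omega|}\log\mu_\omega=0$. Hence

$$\log\frac{\mu_\emptyset}{P(\emptyset)}=-\sum_{i=0}^k(-1)^i\binom ki\log\{1+(K/\rho)^{i-2}\}=(k-2)\log(K/\rho)+O(1).$$

Here we used $\sum_i(-1)^i\binom ki(i-2)_+=2-k$. Since $P(\emptyset)\to1$, we have $\mu_\emptyset\to\infty$.

*Case (ii).* Let $\ell(\omega)$ count the edges of the cycle contained in $\omega$. The function $f=1-|\omega|+\ell(\omega)$ is in $V_\Theta$. It equals 1 at $W$ and 0 at singletons, and it lies in $[-k,0]$ at every other non-empty history. So (1) gives

$$\mu_W\ge P(W)-k\sum_{2\le|\omega|<k}P(\omega)\ge\Gamma^{-1}\rho^2\{K^{k-2}-k2^k(1+K^{k-3})\}\ge\rho^2,$$

if $K$ is large enough and $\rho$ is small.

Using (1) with $f=|\omega|-1$ shows that $\mu_\omega=O(\rho^2)$ whenever $|\omega|\ge2$. Using it with $f=x_i$ then shows that $\mu_{\{i\}}=\rho+O(\rho^2)$. Numbering the lists cyclically, the loglinear form of $\mu$ gives

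$$\mu_\emptyset=\mu_W\prod_{i=1}^k\frac{\mu_{\{i\}}}{\mu_{\{i,i+1\}}}.$$

This is at least a positive constant times $\rho^{2-k}$, and so tends to infinity. ∎

### 3.2 An example

Take three lists. Let 99% of cases have probability 0.1 of appearing on each list, independently, and let the other 1% have probability 0.8. The histories of orders 0, 1, 2 and 3 then have probabilities

$$f_0=0.72179,\quad f_1=0.08051,\quad f_2=0.01019,\quad f_3=0.00611 .$$

The models with two interactions are decomposable, and have $R_\Theta=1-f_0+f_1^2/f_2=0.91$. The model with all three interactions has $R_\Theta=1-f_0+f_1^3f_3/f_2^3=3.29$.

Because $f_1f_3\ne f_2^2$, only this last model fits the observable cells. With probability tending to one, BIC selects it both on the data and on a bootstrap replication. The bootstrap distribution of the estimate, divided by $N$, therefore concentrates at 3.29.

## 4 Exact limits after model selection

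### 4.1 A limit for a fixed scheme

A *scheme* consists of:

- an ordering of the lists, which we relabel $1,\dots,t$;
- for each $j$, a collection $H_j$ of non-empty subsets of $[j-1]$;
- weights $w_j\ge0$ with $\sum w_j^2=1$.

Given a table and a trial value $d$ for the number of unobserved cases, proceed as follows.

1. Let $u_j$ count the cases with $\omega\cap[j-1]=\emptyset$, including the $d$ unobserved ones. Let $y_j$ of these be on list $j$.
2. Let $v_j$ count the cases with $\omega\cap[j-1]\in H_j$. Let $y_j'$ of these be on list $j$.
3. Put $p_j(d)=\Pr(Y_j\ge y_j)$. Here $Y_j$ is the number of marked items among $y_j+y_j'$ drawn without replacement from $u_j$ marked and $v_j$ unmarked items.
4. Put $Z(d)=\sum_{w_j>0}w_j\Phi^{-1}\{p_j(d)\}$, allowing the value $+\infty$, and let $D=\min\{d\ge0:Z(d)>-z\}$.

Each $p_j(d)$ is positive, is nondecreasing in $d$, and tends to 1. So $D$ is finite and can be found by bisection. No likelihood is maximized, and empty cells need no special treatment.

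**Lemma 1.** For every scheme, every $N$ and every $P\in\mathcal P$, we have $\Pr(D\le N-n)\ge1-\alpha$.

**Proof.** Take $d=N-n$. Then $p_j(d)$ depends only on the records of the $N$ cases on lists $1,\dots,j$.

Condition on their records on lists $1,\dots,j-1$, and put $\pi=\pi(j\mid[j-1],\emptyset)$. Then $y_j$ is binomial$(u_j,\pi)$. The count $y_j'$ is independent of $y_j$, and by (2) it is stochastically at least binomial$(v_j,\pi)$. If it were exactly binomial, $p_j$ would be the p-value of Fisher's exact test. Increasing $y_j'$ cannot decrease $p_j$.

Hence, given the earlier lists, $\Phi^{-1}(p_j)$ is stochastically at least standard normal. Replace the terms of $Z(d)$ by independent standard normals one at a time, beginning with $j=t$. This shows that $\Pr\{Z(d)\le-z\}\le\alpha$. ∎

### 4.2 Selecting the scheme

Fix $0<\varepsilon<1$ and any rule that maps a table to a scheme.

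1. Place each observed case in a pilot sample, independently with probability $\varepsilon$.
2. Apply the rule to the pilot table.
3. Calculate $D$ from the remaining observed cases, using the chosen scheme.
4. Toss a coin with success probability $1-\varepsilon$ until there have been $D$ successes. Let $L_\varepsilon$ be $n$ plus the number of tosses.

The last step restores the unobserved cases that would have fallen in the pilot. To let the pilot fraction shrink without knowing $N$, put $\varepsilon(M)=1/\{2+\lfloor\log(1+M)\rfloor\}$ and define

$$L=\min\{M\ge n:\ M\ge L_{\varepsilon(M)}\}.$$

A decomposable model, numbered as in Section 2.1, gives a natural scheme. Let $H_j$ consist of the non-empty subsets of $[j-1]\setminus A_j$. For a distribution lying in the model, put

$$a_j=P(\omega\cap[j-1]=\emptyset),\qquad b_j=P(\omega\cap A_j=\emptyset),\qquad\pi_j=\pi(j\mid A_j,\emptyset),$$

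$$I_j=\frac{\pi_j}{1-\pi_j}\Big(\frac1{a_j}-\frac1{b_j}\Big).$$

The *BIC rule* selects a decomposable model by BIC. It takes $w_j^2$ proportional to $I_j$, evaluated at the fitted distribution. If the fit does not exist, it returns an arbitrary fixed scheme.

**Theorem 2.**

(a) For every rule, the limits $L_\varepsilon$ and $L$ are honest.

(b) Suppose that the smallest model $\Theta$ in which $P$ lies is decomposable. With the BIC rule, $L$ has precision $I_\Theta$ at $P$.

**Proof of (a).** Use the first $N-n$ tosses of step 4 to allocate the unobserved cases, a failure sending the case to the pilot. The whole population has then been split at random, independently of the histories.

Given the split and the pilot histories, the scheme is fixed and the remaining cases are an independent sample from $P$. Let $d_1$ of them be unobserved. Lemma 1 gives $\Pr(D\le d_1)\ge1-\alpha$.

Since $d_1$ is the number of successes in the first $N-n$ tosses, the events $\{D\le d_1\}$ and $\{L_\varepsilon\le N\}$ coincide. Finally, $L_{\varepsilon(N)}\le N$ implies $L\le N$.

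**Proof of (b).** We first show that $I_\Theta=\sum_jI_j$. Define

$$r_j=\Big(\frac{1\{\omega\cap[j-1]=\emptyset\}}{a_j}-\frac{1\{\omega\cap A_j=\emptyset\}}{b_j}\Big)\frac{\pi_j-x_j}{1-\pi_j},\qquad r=\sum_jr_j .$$

These are martingale differences in $j$, with $Er_j^2=I_j$. Since $a_{j+1}=a_j(1-\pi_j)$, the terms involving $a_j$ telescope to $e$. The terms involving $b_j$ belong to $V_\Theta$. So $e-r\in V_\Theta$.

By induction on the largest element of $\theta$, the space $V_\Theta$ is spanned by 1 and the functions $g(x_{A_i})\{x_i-E(x_i\mid x_{A_i})\}$. Such a function is a martingale difference at step $i$, and so is orthogonal to $r_j$ for $j\ne i$. Its inner product with $r_i$ is $-g(0)\pi_i(a_i/a_i-b_i/b_i)=0$. Thus $r=e-\Pi_\Theta e$, and $I_\Theta=\sum_jI_j$.

Next consider $L_\varepsilon$ along any sequence with $\varepsilon\to0$ and $\varepsilon N\to\infty$. A model $\Theta'$ fits the observable cells of $P$ exactly only if it contains $\Theta$, because $V_{\Theta\cup\Theta'}$ does not contain the indicator of $\emptyset$. On the pilot, models containing $\Theta$ have deviance $O_p(1)$, while the others have deviance of order $\varepsilon N$. So BIC selects $\Theta$ with probability tending to one, and $w_j^2\to I_j/I_\Theta$ in probability. The weight $w_j$ is then zero exactly when $I_j=0$.

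Fix a real $h$ and take $d=d_1+\lfloor h\sqrt N\rfloor$. Consider $j$ with $I_j>0$. The hypergeometric variable $Y_j$ has mean $u_j(y_j+y_j')/(u_j+v_j)$. Here $u_j/N\to a_j$ and $(u_j+v_j)/N\to b_j$, and in both groups the proportion on list $j$ tends to $\pi_j$. A first-order expansion gives

$$EY_j-y_j=a_j(1-\pi_j)\Big\{\sum_{i=1}^Nr_j(\omega_i)+h\sqrt N I_j\Big\}+o_p(\sqrt N),$$

$$\operatorname{var}Y_j=Na_j^2(1-\pi_j)^2I_j\{1+o_p(1)\}.$$

The sum may include the pilot cases, because they contribute only $O_p(\sqrt{\varepsilon N})$. A hypergeometric distribution is asymptotically normal when its variance diverges, so

$$Z(d)=I_\Theta^{-1/2}\Big\{N^{-1/2}\sum_{i=1}^Nr(\omega_i)+hI_\Theta\Big\}+o_p(1).$$

Since $Z$ is monotone in $d$, it follows that

$$D-d_1=-I_\Theta^{-1}\sum_{i=1}^Nr(\omega_i)-z\sqrt{N/I_\Theta}+o_p(\sqrt N). \tag{5}$$

For any fixed $C$, there are $o_p(\sqrt N)$ failures within $C\sqrt N$ tosses of toss $N-n$. Hence $L_\varepsilon-N$ also has the expansion (5).

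With probability tending to one, $n\ge N\{1-P(\emptyset)\}/2$. Between this value and $2N$, the function $\varepsilon(M)$ takes a bounded number of values. With probability tending to one, $L$ lies between the smallest and largest of the corresponding $L_\varepsilon$. So $L-N$ has the expansion (5) as well, and the central limit theorem completes the proof. ∎

Part (a) does not require the search to find the best model. A downhill search or a shortlist, as in Silverman et al. (2023), may be used provided it sees only the pilot. The minimum of a fixed number of repetitions of the procedure retains both properties in Theorem 2.

## 5 The best possible limits

### 5.1 A bound on precision

**Lemma 2.** Let $P\in\mathcal P$ be positive and let $Eg=0$. Suppose that $P_\tau\propto Pe^{\tau g}$ is in $\mathcal P$ for all small $\tau>0$. Then every honest $L$ satisfies

$$\limsup_{N\to\infty}\Pr\nolimits_{N,P}(L>N-h\sqrt N)\le\Phi(h\|e+g\|-z)\quad\text{for all } h>0 .$$

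In the definition of $P_\tau$, the symbol $e^{\tau g}$ denotes the exponential of $\tau g$.

**Proof.** Put $N'=\lfloor N-h\sqrt N\rfloor$, $m=N-N'$, $\tau=h/\sqrt N$ and $d=N-n$. When $d\ge m$, which has probability tending to one under $(N,P)$, the likelihood ratio of the observed table for $(N',P_\tau)$ against $(N,P)$ is

$$\prod_{i=0}^{m-1}\frac{d-i}{(N-i)P(\emptyset)}\times\Big\{\frac{P(\emptyset)}{P_\tau(\emptyset)}\Big\}^m\times\prod_{i=1}^N\frac{P_\tau(\omega_i)}{P(\omega_i)} .$$

Note that $d-NP(\emptyset)=P(\emptyset)\sum_ie(\omega_i)$, that $\|e\|^2=\{1-P(\emptyset)\}/P(\emptyset)$, and that $g(\emptyset)=E(eg)$. Up to $o_p(1)$, the logarithms of the three factors are therefore

$$\tau\sum_ie(\omega_i)-\tfrac12h^2\|e\|^2,\qquad-h^2E(eg),\qquad\tau\sum_ig(\omega_i)-\tfrac12h^2\|g\|^2 .$$

Their sum is asymptotically normal with mean $-\Delta^2/2$ and variance $\Delta^2$, where $\Delta=h\|e+g\|$.

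By honesty, the event $\{L>N'\}$ has probability at most $\alpha$ under $(N',P_\tau)$. Contiguity and the Neyman–Pearson lemma bound the upper limit of its probability under $(N,P)$ by $\Phi(\Delta-z)$ (van der Vaart, 1998, Chapters 6 and 15). ∎

### 5.2 A bootstrap that attains the bound

Suppose that $P$ is positive and $\Lambda(P)=1$, so that the true size is the smallest one compatible with $\mathcal P$. This holds, for example, if $P\in\mathcal P$ and some two lists are conditionally independent given the rest.

Let $\mathcal C=\{c:\Lambda_c(P)=1\}$. Put $\psi_c(\omega)=\partial\Lambda_c/\partial P(\omega)$ for $\omega\ne\emptyset$, and $\psi_c(\emptyset)=0$. By homogeneity, $E\psi_c=1$ for $c\in\mathcal C$. Let $\psi_*$ be the element of least variance in the convex hull of $\{\psi_c:c\in\mathcal C\}$, and call that variance $\sigma_*^2$. It is positive, because $\psi_*(\emptyset)=0$ and $E\psi_*=1$.

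The following procedure repeats a selection step in every replication, and takes the worst case over plausible populations.

1. For a table with no empty observable cell, calculate every $\Lambda_c$ and $\psi_c$ from the counts. Retain the comparisons with $\Lambda_c\ge(1-n^{-1/4})\Lambda$.
2. Complete the table to the total $\Lambda$ and normalize it. Choose probability weights $\lambda_c$ on the retained comparisons to minimize the variance of $\sum\lambda_c\psi_c$ under this distribution. Put $S=\sum\lambda_c\Lambda_c$. For any other table put $S=0$.
3. For $M\ge\max(n,1)$, let $\hat P_M$ be the empirical distribution with $M-n$ unobserved cases. Let $\mathcal U_M$ be the set of $Q\in\mathcal P$ with $\max_\omega|Q(\omega)-\hat P_M(\omega)|\le M^{-1/3}$.
4. With $S^{\rm obs}$ the observed value of $S$, put
$$p(M)=2^{t+1}\exp(-2M^{1/3})+\sup_{Q\in\mathcal U_M}\Pr\nolimits_{M,Q}(S\ge S^{\rm obs}),$$
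where an empty supremum is zero. Let $L^*$ be the least $M$ with $p(M)>\alpha$.

**Theorem 3.** The limit $L^*$ is honest. At every positive $P$ with $\Lambda(P)=1$, it has precision $\sigma_*^{-2}$, and every honest $L$ satisfies

$$\limsup_{N\to\infty}\Pr\nolimits_{N,P}(L>N-h\sqrt N)\le\Phi(h/\sigma_*-z)\quad\text{for all } h>0. \tag{6}$$

**Proof.** *Honesty.* By Hoeffding's inequality, $\Pr(P\notin\mathcal U_N)$ is at most the first term of $p(N)$. When $P\in\mathcal U_N$, the second term is at least the p-value calculated under the true $P$. So $\Pr\{p(N)\le\alpha\}\le\alpha$.

*The bound.* Take $g=-e-s(\psi_*-1)$ with $s>\sigma_*^{-2}$. For $c\in\mathcal C$ we have $E(\psi_ce)=-1$. Also $\operatorname{cov}(\psi_c,\psi_*)\ge\sigma_*^2$, since $\psi_*$ has least variance. The derivative of $\Lambda_c(P_\tau)$ at $\tau=0$ is therefore

$$E(\psi_cg)\le1-s\sigma_*^2<0 .$$

The other comparisons have $\Lambda_c(P)<1$, so $P_\tau\in\mathcal P$ for small $\tau>0$. Since $\|e+g\|=s\sigma_*$, applying Lemma 2 and letting $s\downarrow\sigma_*^{-2}$ gives (6).

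*Attainment.* Consider any sequence $(M,Q)$ with $Q\in\mathcal P$, $M\le N$ and

$$|MQ(\omega)-NP(\omega)|\le2N^{2/3}\quad\text{for all }\omega\ne\emptyset. \tag{7}$$

A table drawn under $(M,Q)$ has counts $N_\omega=NP(\omega)+O_p(N^{2/3})$. With probability tending to one, the retained comparisons are then exactly $\mathcal C$. Moreover $\sum\lambda_c\psi_c\to\psi_*$ in probability, because the variance is strictly convex on functions vanishing at $\emptyset$.

Expand each $\Lambda_c$ about the mean table $MQ$, and use $\Lambda_c(Q)\le1$. This gives

$$S\le M+\sum_{\omega\ne\emptyset}\psi_*(\omega)\{N_\omega-MQ(\omega)\}+o_p(\sqrt N), \tag{8}$$

with equality when $(M,Q)=(N,P)$. The sum in (8) is a centred sum of bounded independent terms, with variance

$$NE\psi_*^2-N^2/M+o(N)\le N\sigma_*^2+o(N).$$

So for each $\gamma>0$, uniformly over such $(M,Q)$,

$$\Pr\nolimits_{M,Q}\{S\ge M+(z+\gamma)\sigma_*\sqrt N\}\le\Phi(-z-\gamma)+o(1).$$

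Under $(N,P)$, with probability tending to one, (7) holds for all $M\in[n,N]$ and all $Q\in\mathcal U_M$, and the first term of $p(M)$ is uniformly negligible. Outside an event of vanishing probability, the inequality

$$S^{\rm obs}\ge N-h\sqrt N+(z+\gamma)\sigma_*\sqrt N$$

therefore implies that $p(M)\le\alpha$ for every $M\in[n,N-h\sqrt N]$. By the case of equality in (8), this inequality has limiting probability $\Phi(h/\sigma_*-z-\gamma)$. Letting $\gamma\downarrow0$ and using (6) completes the proof. ∎

If $P$ is positive and $\Lambda(P)<1$, then with probability tending to one $\mathcal U_M$ is empty for all $n\le M\le\{\Lambda(P)-\gamma\}N$, for any fixed $\gamma>0$. So $L^*$ also reaches the identified bound of Section 2.3 in that case.

### 5.3 Non-decomposable models

If the smallest model $\Theta$ of $P\in\mathcal P$ is decomposable, Theorems 2 and 3 show that $\sigma_*^{-2}\ge I_\Theta$. No other model has such a guarantee.

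**Theorem 4.** If $\Theta$ is not decomposable, there are a distribution $P\in\mathcal P$ whose smallest model is $\Theta$, and a number $I'<I_\Theta$, such that every honest $L$ satisfies

$$\limsup_{N\to\infty}\Pr\nolimits_{N,P}(L>N-h\sqrt N)\le\Phi(h\sqrt{I'}-z)\quad\text{for all } h>0 .$$

**Proof.** Let $P$ have zero main effects, coefficient $\beta>0$ on each pair in $\Theta$, and coefficient $\beta^2$ on each larger member of $\Theta$. For small $\beta$, the mixed second differences of $\log P$ are strictly positive for pairs in $\Theta$ and zero for other pairs. So $P$ is totally positive, and its smallest model is $\Theta$.

Take $W$ as in Section 2.1, and put $f=1\{W\subseteq\omega\}$ and $r=e-\Pi_\Theta e$. At $\beta=0$ the distribution is uniform, and the functions $\chi_\theta(\omega)=(-1)^{|\theta\cap\omega|}$ are orthonormal. Those with $\theta\in\Theta$ span $V_\Theta$, and $e=\sum_{\theta\ne\emptyset}\chi_\theta$. Hence, at $\beta=0$,

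$$E(rf)=2^{-k}\sum_{\theta\subseteq W,\ \theta\notin\Theta}(-1)^{|\theta|}.$$

This equals $(-1)^k2^{-k}$ in case (i) and $-2^{-k}$ in case (ii). By continuity it keeps its sign for small $\beta>0$, which we now fix.

Put $g=-\Pi_\Theta e+s(f-Ef)$, where $s$ is small and has the opposite sign to $E(rf)$. Then

$$I'=\|e+g\|^2=I_\Theta+2sE(rf)+s^2\operatorname{var}f<I_\Theta .$$

It remains to check that $P_\tau$ is totally positive for small $\tau>0$. The second differences for pairs in $\Theta$ stay positive. For a pair outside $\Theta$, only the term $sf$ can contribute, and only if the pair lies within $W$. That happens only in case (ii), where $s>0$ and the contribution is non-negative. Proposition 1(a) and Lemma 2 now give the result. ∎

## 6 Concluding remarks

Under positive dependence, model selection can be accounted for exactly at the lower end of the confidence interval, without assuming that any candidate model is true. Decomposability is the precise condition both for a model's estimate always to be conservative and for its precision always to be attainable honestly.

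The results have limitations. Condition (2), like any assumption that bounds the unobserved count from below, needs support from knowledge of the lists. It may fail when agencies serve separate groups. The proof of Theorem 2(a) uses (2) only for comparisons that the rule can select, so doubtful comparisons can be excluded in advance.

The coverage statements hold for every table size and degree of sparseness, but the statements about precision are asymptotic, with $t$ and $P$ fixed. The limit $L^*$ is expensive to compute and serves mainly as a benchmark, whereas $L_\varepsilon$ needs only a model search on the pilot and hypergeometric tail probabilities. We have not studied the choice of $\varepsilon$ in small samples, or applied the methods to real data.
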